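\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Fc{\mathcal{F}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Or{\operatorname{O}}

\begin{document}

\title[Round points under isoparametric symmetry]{Round points for flows by high powers of curvature under isoparametric symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that strictly convex hypersurfaces invariant under an isoparametric family with at least two principal curvatures contract to round points under the flow by $H^\alpha$, for every $\alpha\geq1$ and without pinching. Convexity is needed only along the leaves; mean convexity suffices otherwise. For strictly convex hypersurfaces invariant under a product of two orthogonal groups, we obtain the same conclusion for a large class of speeds, including all powers of degree at least one of the elementary symmetric functions. The proof uses monotone quantities of first order instead of curvature pinching.
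\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma_+$ be the positive cone in $\R^n$. By a \emph{curvature function} we mean a smooth symmetric function $f:\Gamma_+\to(0,\infty)$ that is homogeneous of degree one, has positive partial derivatives and satisfies $f(1,\dots,1)=1$. Examples are $H/n$, where $H$ is the mean curvature, and $E_k^{1/k}$, where $E_k$ is the normalized $k$th elementary symmetric function. For $\alpha>0$ we consider closed hypersurfaces $M_t\subset\R^{n+1}$ moving by
\begin{align}\label{flow}
 \partial_tX=-F\nu,\qquad F=f(\kappa)^\alpha,
\end{align}
with outer unit normal $\nu$ and principal curvatures $\kappa$. A sphere that disappears at time $T$ has radius
\begin{align*}
 R(t)=\big((1+\alpha)(T-t)\big)^{\frac1{1+\alpha}}.
\end{align*}
A solution \emph{contracts to a round point} if it stays smooth until it shrinks to a point $x_0$ at a time $T$, and $(M_t-x_0)/R(t)$ converges smoothly to the unit sphere. Huisken \cite{huisken} proved that every strictly convex hypersurface does so under the mean curvature flow, and Andrews \cite{andrews07} extended this to a large class of speeds with $\alpha=1$. For higher degrees one has the following question, see \cite{andrewsmccoy,liwangwu}.

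\begin{problem}\label{main_problem}
Let $\alpha>1$ and $f=H/n$, or more generally $f=E_k^{1/k}$. Does every closed strictly convex hypersurface contract to a round point under \eqref{flow}?
\end{problem}

The answer is positive for powers of the Gauss curvature, by work of Andrews \cite{andrews99}, Andrews, Guan and Ni \cite{andrewsguanni} and Brendle, Choi and Daskalopoulos \cite{bcd}. Luo, Wei, Zhang and Zhou \cite{luoweizhangzhou} recently settled the case $F=E_k$ by means of an entropy. For $H^\alpha$, Schulze proved contraction to a point \cite{schulze05}, and to a round point if the initial curvatures are sufficiently pinched \cite{schulze06}. In the appendix of the latter paper, Schn\"urer and Schulze removed the pinching for surfaces and $\alpha\leq5$. Franzen \cite{franzen} showed that monotone functions of the principal curvatures of the kind used there cease to exist for large powers. Andrews and McCoy \cite{andrewsmccoy} treated arbitrary speeds under a pinching condition, and Gao, Li and Wang \cite{gaoliwang} proved that strictly convex self-similar solutions are round if $\alpha>1$ and $f$ is inverse concave.

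The closest earlier results concern hypersurfaces of revolution. Li, Wang and Wu \cite{liwangwu} solved Problem \ref{main_problem} in this class for $\alpha$ in a bounded interval depending on $n$ and $k$. Risa and Sinestrari \cite{risasinestrari} allowed every $\alpha>1$, assuming that the curvature of the meridian nowhere exceeds the rotational curvature.

We do not solve Problem \ref{main_problem} without symmetry. For the mean curvature and all $\alpha$, we solve it for every other symmetry type of cohomogeneity one, and in a form that allows nonconvex initial data.

An \emph{isoparametric family} $\Fc$ in $S^n$ consists of a closed connected hypersurface with constant principal curvatures, its parallel hypersurfaces and its two focal submanifolds. We call these the leaves, and denote by $g$ the number of distinct principal curvatures. The orbits of a connected group of isometries acting with cohomogeneity one form such a family, and there are infinitely many inhomogeneous examples \cite{fkm}. The case $g=1$ corresponds to rotations about an axis, and $g=2$ to the group $\Or(m_0+1)\times\Or(m_1+1)$ with $m_0,m_1\geq1$ and $n=m_0+m_1+1$.

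A hypersurface is \emph{$\Fc$-invariant} if it is the radial graph of a smooth positive function on $S^n$ that is constant on the leaves. It then has principal curvatures $\kappa_0,\dots,\kappa_{g-1}$ along the leaves and one more, $\kappa_*$, across them, see \eqref{curvatures}. We call it \emph{leafwise convex} if $\kappa_0,\dots,\kappa_{g-1}$, extended continuously to the focal leaves, are positive. No sign is imposed on $\kappa_*$.

\begin{maintheorem}\label{thmA}
Let $\Fc$ be an isoparametric family with $g\geq2$, and let $M_0$ be $\Fc$-invariant and leafwise convex with $H>0$. For every $\alpha\geq1$, the flow with speed $(H/n)^\alpha$ contracts $M_0$ to a round point. The distance of $M_t/R(t)$ from the unit sphere in each $C^k$ norm is bounded by a constant times a positive power of $R(t)$.

If $\alpha=1$, the assumption $H>0$ can be dropped. If $g\geq3$, there is $\alpha_0=\alpha_0(\Fc)<1$ such that the conclusion holds for all $\alpha>\alpha_0$.
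\end{maintheorem}

The restriction $g\geq2$ is necessary in this generality. For $g=1$ leafwise convexity imposes no condition away from the axis, and Ma and Zhang \cite{mazhang} constructed nonspherical mean convex self-similar solutions of revolution.

For $g=2$ we can also treat fully nonlinear speeds. Put $f_*(r)=f(r_1^{-1},\dots,r_n^{-1})^{-1}$. This function extends continuously to the closure of $\Gamma_+$ \cite[Lemma 1]{amz}, and $f$ is called \emph{inverse concave} if $f_*$ is concave.

\begin{maintheorem}\label{thmB}
Let $f$ be an inverse concave curvature function such that $f_*$ vanishes on $\partial\Gamma_+$, and let $\alpha\geq1$. Then every smooth closed strictly convex hypersurface that is invariant under $\Or(m_0+1)\times\Or(m_1+1)$, where $m_0,m_1\geq1$, contracts to a round point under \eqref{flow}, with convergence as in Theorem \ref{thmA}.
\end{maintheorem}

The hypotheses hold for all $E_k^{1/k}$ and for all power means with positive exponent.

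The method is suggested by the linearization of the rescaled flow at the sphere, which is $w\mapsto\frac\alpha n\Delta w+(1+\alpha)w$. For $\alpha\geq1$ only the spherical harmonics of degree $0$ and $1$ are unstable. Constants disappear on differentiating, and for $g\geq2$ no harmonic of degree one is constant on the leaves. One may therefore hope that the gradient of the logarithm of the radial function decays. We prove this without any smallness assumption (Theorem \ref{gradient_theorem}). Gradient estimates of this kind are classical for expanding flows \cite{gerhardt,urbas}. For contracting flows the scaling term has the wrong sign, and it has to be outweighed by the geometry of the leaves.

In Section \ref{sec_prelim} we deduce Theorem \ref{thmA} from the gradient estimate. Section \ref{sec_reduced} contains the algebra of the one-dimensional equation, and Section \ref{sec_proof} the proof of the estimate. The cases $g=2$ and $g\geq3$ need different arguments. For $g=2$ the monotone quantity is $\max|\log(\kappa_1/\kappa_0)|$, which involves only first derivatives away from the focal leaves. For $g\geq3$ it is the maximum of the gradient itself. In Section \ref{sec_aux} we prove Theorem \ref{thmB} and give consequences for self-similar solutions, ancient solutions and nonsymmetric perturbations.

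\section{Preliminaries}\label{sec_prelim}

We use the following results of M\"unzner \cite{muenzner}. One has $g\in\{1,2,3,4,6\}$. The distance $\theta$ from one focal leaf takes values in $[0,\pi/g]$, its level sets are the leaves, and $\cos g\theta$ is the restriction of a polynomial. For $0<\theta<\pi/g$ the Hessian of $\theta$ along the leaves has the eigenvalues
\begin{align*}
 c_j=\cot\theta_j,\qquad\theta_j=\theta+\frac{j\pi}g,\qquad j=0,\dots,g-1.
\end{align*}
Their multiplicities $m_j\geq1$ satisfy $m_{j+2}=m_j$, with indices modulo $g$. In particular $n=1+\frac g2(m_0+m_1)$ and $m_{g-j}=m_j$. Exchanging the focal leaves replaces $\theta$ by $\pi/g-\theta$ and swaps $m_0$ and $m_1$. With $\phi=g\theta/2$ we have
\begin{align}\label{mu}
\begin{split}
 \mu&:=\Delta\theta=\sum_jm_jc_j=\frac g2\,(m_0\cot\phi-m_1\tan\phi),\\
 S&:=-\mu_\theta=\frac{g^2}4\Big(\frac{m_0}{\sin^2\phi}+\frac{m_1}{\cos^2\phi}\Big).
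\end{split}
\end{align}
A smooth function that is constant on the leaves is even and $2\pi/g$-periodic along a great circle normal to them. Hence it is a smooth function of $\cos g\theta\in[-1,1]$.

For the radial graph of $\rho=e^v$ put $W=\sqrt{1+|\nabla v|^2}$. Then $h=\langle X,\nu\rangle=\rho/W$, and \eqref{flow} becomes
\begin{align}\label{radial}
 v_t=-F/h.
\end{align}
The Weingarten map is $(\rho W)^{-1}\big(I-(I-W^{-2}\nabla v\otimes\nabla v)\nabla^2v\big)$. If $v=v(\theta)$ and $p=v_\theta$, then $p$ vanishes at both endpoints and the principal curvatures are
\begin{align}\label{curvatures}
 \kappa_*=\frac{1-p_\theta/W^2}{\rho W},\qquad\kappa_j=\frac{l_j}{\rho W},\qquad l_j=1-pc_j,
\end{align}
with multiplicities $1$ and $m_j$. Thus
\begin{align}\label{N}
 N:=\rho WH=n-\frac{p_\theta}{W^2}-\mu p.
\end{align}

\begin{remark}
Since $n\geq3$, we can choose $p$ arbitrarily small and supported in a fixed compact subinterval of $(0,\pi/g)$, with $\max p_\theta=3/2$. The resulting hypersurface satisfies the hypotheses of Theorem \ref{thmA} and is not convex.
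\end{remark}

We work in one of two settings.
\begin{itemize}
 \item[(H)] $F=(H/n)^\alpha$, and $M_0$ is as in Theorem \ref{thmA}. We let $[0,T)$ be the maximal interval on which the solution is a smooth radial graph and, if $\alpha\neq1$, has $H>0$.
 \item[(C)] $g=2$, $f$ is any curvature function, and $M_0$ is $\Fc$-invariant and strictly convex. We let $[0,T)$ be the maximal interval on which the solution is a smooth strictly convex radial graph.
\end{itemize}
In both cases \eqref{radial} is parabolic, so $T>0$, and the solution remains $\Fc$-invariant (Lemma \ref{invariance}). Let $\rho_+(t)$ and $\rho_-(t)$ be the maximum and minimum of $\rho$. Derivatives of such locally Lipschitz functions are understood almost everywhere and are computed at the extremal points. Then
\begin{align}\label{spheres}
 \rho_+'\leq-\rho_+^{-\alpha},\qquad\rho_-'\geq-\rho_-^{-\alpha}.
\end{align}
In particular $T<\infty$, and $\rho_-\leq R\leq\rho_+$ if $\rho_+\to0$ as $t\to T$.

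The main part of the paper is the proof of the following estimate.

\begin{theorem}\label{gradient_theorem}
Assume {\rm(H)} or {\rm(C)}. Let $\alpha\geq1$ if $g=2$, and $\alpha>\alpha_0$ if $g\geq3$, where $\alpha_0<1$ is defined after Lemma \ref{gap}. Then
\begin{align}\label{decay}
 \max|\nabla v(\cdot,t)|\leq C\exp\Big(-c\int_0^t\rho_+(t')^{-1-\alpha}\,dt'\Big).
\end{align}
The constants $c,C>0$ depend only on $\Fc$, $f$, $\alpha$ and, if $g=2$, on an upper bound for $|\log(\kappa_1/\kappa_0)|$ on $M_0$.
\end{theorem}

We first show how it implies Theorem \ref{thmA}. The upper bound in the next lemma is Tso's argument \cite{tso}. The lower bound follows the arguments in \cite{amz,andrewsmccoy}, which go back to Smoczyk \cite{smoczyk}.

\begin{lemma}\label{speed}
Suppose that $F>0$ and $W\leq C_0$ on $[0,T)$, and that
\begin{align}\label{V}
 V:=\sum_i\frac{\partial F}{\partial\kappa_i}\kappa_i^2\geq\alpha F^{1+1/\alpha},
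\end{align}
where the sum runs over all $n$ principal curvatures. Then $\min_{M_0}F\leq F\leq C\rho_-^{-\alpha}$. If moreover $\rho_+\to0$ as $t\to T$, then $F\geq cR^{-\alpha}$.
\end{lemma}

\begin{proof}
The gradient bound gives $\rho_+\leq e^{\pi C_0}\rho_-$ and $\rho_-/C_0\leq h\leq\rho_+$. Let $\Lc=\dot F^{ij}\nabla_i\nabla_j$ be the linearized operator on $M_t$. In the parametrization \eqref{flow} one has the standard equations (see \cite{amz})
\begin{align*}
 (\partial_t-\Lc-V)F=0,\qquad(\partial_t-\Lc-V)\nu=0,\qquad(\partial_t-\Lc-V)h=-(1+\alpha)F.
\end{align*}
The first shows that $\min F$ does not decrease.

Fix $t_1<T$ and put $\delta=\rho_-(t_1)/(2C_0)$. As $\rho$ decreases in time, $h\geq2\delta$ on $[0,t_1]$. At a spatial maximum of $Z=F/(h-\delta)$ we have
\begin{align*}
 \partial_tZ\leq(1+\alpha)Z^2-\frac{\delta VZ}{h-\delta}\leq Z^2\big(1+\alpha-\alpha\delta^{1+1/\alpha}Z^{1/\alpha}\big),
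\end{align*}
by \eqref{V} and $F\geq\delta Z$. Hence $Z\leq\max\{2\max_{M_0}F/h,\,(1+1/\alpha)^\alpha\delta^{-1-\alpha}\}$, which gives the upper bound at time $t_1$.

Now let $\rho_+\to0$, so that $c_1R\leq h\leq C_1R$. For $t_0<T$ and $P\in\R^{n+1}$ with $|P|=c_1R(t_0)$, the function
\begin{align*}
 h-\langle P,\nu\rangle+(1+\alpha)(t-t_0)F
\end{align*}
is annihilated by $\partial_t-\Lc-V$ and is nonnegative at $t_0$. So it stays nonnegative. Given a point of $M_t$ with $t$ close to $T$, take $P$ in the direction of its normal, and choose $t_0$ with $R(t_0)=KR(t)$, where $K=2C_1/c_1$. Then $(KR)^{1+\alpha}F\geq C_1R$ at this point. For the remaining times use $F\geq\min_{M_0}F$.
\end{proof}

\begin{lemma}\label{regularity}
Let $F=(H/n)^\alpha$ and $\varepsilon\in\{0,1\}$. Let $v$ be an $\Fc$-invariant solution of $v_\sigma=\varepsilon-F/h$ on $[\sigma_0,\sigma_1)$ with $|v|+|\nabla v|+|\log F|\leq C$. Then, for every $d>0$, all derivatives of $v$ are bounded on $[\sigma_0+d,\sigma_1)$.
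\end{lemma}

\begin{proof}
The function $N$ lies between positive constants. On $(0,\frac\pi{2g}]$ the difference $\mu-m_0/\theta$ is bounded, so \eqref{N} gives
\begin{align*}
 \Big|\frac{p_\theta}{W^2}+m_0\frac p\theta\Big|\leq C'.
\end{align*}
At a positive maximum of $p/\theta$ on $[0,\frac\pi{2g}]$, endpoints included, we have $p_\theta\geq p/\theta>0$. Hence $p/\theta\leq C'$, and in the same way $p/\theta\geq-C'$. Then $p_\theta$ is bounded too. The other half of the interval is symmetric, so $|\nabla^2v|\leq C''$.

Consequently $v_\sigma$ is a bounded solution of a linear uniformly parabolic equation with bounded coefficients on $S^n$. By the Krylov--Safonov estimate it is H\"older continuous, and so is
\begin{align}\label{Ninv}
 N=n-\Delta v+W^{-2}\nabla^2v(\nabla v,\nabla v)
\end{align}
on each time slice. The coefficients in \eqref{Ninv} are Lipschitz, so the elliptic Schauder estimate bounds $v(\cdot,\sigma)$ in $C^{2,\gamma}$. As $v_\sigma$ is bounded, interpolation shows that $\nabla^2v$ is also H\"older continuous in $\sigma$. The parabolic Schauder estimates give all higher derivatives. For the parabolic estimates used here see \cite{lieberman}.
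\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume first that $H>0$ on $M_0$. By Theorem \ref{gradient_theorem}, $W$ is bounded, so $\rho_+\leq C\rho_-$. Condition \eqref{V} holds because $\sum_i\kappa_i^2\geq H^2/n$.

If $\rho_+$ stayed away from zero, Lemmas \ref{speed} and \ref{regularity} would give a smooth radial graph with $H>0$ at time $T$. This contradicts maximality. Hence $\rho_+\to0$ and $\rho_-\leq R\leq\rho_+\leq CR$.

Put $\sigma=-\log R$ and $\tilde v=v-\log R$. The graph of $e^{\tilde v}$ is $M_t/R$, and $\tilde v$ solves the equation of Lemma \ref{regularity} with $\varepsilon=1$. By Lemma \ref{speed} the rescaled speed lies between positive constants, so $\tilde v$ is bounded in every $C^k$. Since $d\sigma/dt=R^{-1-\alpha}$, the estimate \eqref{decay} gives $|\nabla\tilde v|\leq CR^\gamma$ for some $\gamma>0$. At each time $\tilde v$ has a zero, so $|\tilde v|\leq CR^\gamma$ as well. Interpolation yields the decay of all derivatives.

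If $\alpha=1$, then \eqref{radial} is quasilinear, and it is uniformly parabolic when $v$ and $\nabla v$ are bounded. The H\"older gradient estimate and the Schauder estimates \cite{lieberman} then replace both lemmas, and the sign of $H$ is not used.
\end{proof}

\section{The reduced equation}\label{sec_reduced}

The family $\Fc$ need not come from a group action, so its preservation requires an argument.

\begin{lemma}\label{invariance}
In both settings $M_t$ is $\Fc$-invariant for all $t<T$.
\end{lemma}

\begin{proof}
For $g=2$ this follows from uniqueness and invariance under $G=\Or(m_0+1)\times\Or(m_1+1)$. In setting (H) with arbitrary $g$, equation \eqref{radial} reads
\begin{align}\label{Heq}
 v_t=-e^{-(1+\alpha)v}\,W^{1-\alpha}(N/n)^\alpha
\end{align}
with $N$ as in \eqref{Ninv}. Consider the same equation, with the same constant $n$, on the round sphere of dimension $m_0+m_1+1$ and radius $2/g$. There the distance $\hat\theta$ from the great $m_1$-sphere that is an orbit of $G$ takes values in $[0,\pi/g]$, and $\Delta\hat\theta=\mu(\hat\theta)$ by \eqref{mu}. So both equations reduce to the same equation in one variable.

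On the auxiliary sphere, the short-time solution with initial value $v(\hat\theta,0)$ is $G$-invariant. Thus it is a smooth function of $\cos g\hat\theta$ and $t$. Replacing $\hat\theta$ by $\theta$ gives a smooth invariant solution on $S^n$, which equals $v$ by uniqueness. The argument can be restarted at any time, and invariance is a closed condition.
\end{proof}

For $g=2$ we use the variable $s=\sin^2\theta\in[0,1]$, in which $v$ is smooth up to the endpoints. With $z=v_s$ we have $p=2z\sin\theta\cos\theta$ and
\begin{align}\label{l}
 l_0=1-2z(1-s),\qquad l_1=1+2zs,\qquad sl_0+(1-s)l_1=1,\qquad l_1-l_0=2z.
\end{align}

\begin{lemma}\label{identities}
Let $g=2$ and $l_0,l_1>0$. Put $Q=\kappa_1/\kappa_0$, $L=\partial_s\log Q$ and $\eta=\partial_s\log h$. Then $\eta=z\rho W\kappa_*$ and
\begin{align}
 \partial_s\log\kappa_0&=\eta-(1-s)l_1L,\qquad\partial_s\log\kappa_1=\eta+sl_0L,\label{dk}\\
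 \kappa_*&=h\kappa_0\kappa_1\big(1-2s(1-s)L\big).\label{kstar}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{l}, $l_0=(s+(1-s)Q)^{-1}$ and $l_1=Ql_0$. Differentiation gives
\begin{align}\label{dl}
 \partial_s\log l_0=2z-(1-s)l_1L,\qquad\partial_s\log l_1=2z+sl_0L.
\end{align}
Therefore $2z_s=\partial_s(l_1-l_0)=4z^2+l_0l_1L$. Next,
\begin{align*}
 W^2=1+4z^2s(1-s),\qquad p_\theta=2z(1-2s)+4s(1-s)z_s,
\end{align*}
so that $\partial_sW^2=2zp_\theta$. Hence $\eta=z(1-p_\theta/W^2)=z\rho W\kappa_*$ and $\partial_s\log(\rho W)=2z-\eta$. Together with \eqref{dl} this proves \eqref{dk}. Finally, $l_0l_1=1-2z(1-2s)-4z^2s(1-s)$, and so
\begin{align*}
 W^2-p_\theta=l_0l_1\big(1-2s(1-s)L\big).
\end{align*}
Dividing by $\rho W^3$ gives \eqref{kstar}.
\end{proof}

\begin{remark}
The ratio $Q$ is constant precisely on the invariant ellipsoids. Thus a bound for $Q$ compares the slope of the profile curve with the slopes of a family of homothetic ellipses.
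\end{remark}

For $g\geq3$ we need the following inequality. Differentiating the linearized equation in $\theta$ produces a Sturm--Liouville operator with potential $S$. At $p=0$ the inequality says that this potential alone dominates the unstable term.

\begin{lemma}\label{gap}
Let $g\geq3$. There is $\Lambda=\Lambda(\Fc)>2$ such that, for either labelling of the focal leaves,
\begin{align*}
 S\geq\Lambda\,(n-\mu p)\qquad\text{whenever }0<\theta<\pi/g\text{ and }0\leq p\leq\tan\theta.
\end{align*}
\end{lemma}

\begin{proof}
We have $n-\mu p\leq C(1+\sqrt S)$, and $S\to\infty$ at both endpoints. By compactness it suffices to show that $E=S-2(n-\mu p)$ is positive.

Let $g=3$. Then $m_0=m_1=m$. With $y=\cot3\theta$ we have $\mu=3my$, $S=9m(1+y^2)$ and $n=3m+1$, so
\begin{align*}
 E=m(3+9y^2+6py)-2.
\end{align*}
If $\theta<\pi/4$, then $p<1$ and $9y^2+6py\geq-p^2>-1$. If $\theta\geq\pi/4$, then $|y|=\tan(3\theta-\pi/2)\geq\tan\theta\geq p$, and so $9y^2+6py\geq0$. In both cases $E>0$.

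Let $g\in\{4,6\}$. By \eqref{mu},
\begin{align*}
 E=m_0\Big(\frac{g^2}{4\sin^2\phi}-g+gp\cot\phi\Big)+m_1\Big(\frac{g^2}{4\cos^2\phi}-g-gp\tan\phi\Big)-2.
\end{align*}
Here $g^2/4\geq g$ and $p\leq\tan\theta\leq\tan(\phi/2)\leq\frac12\tan\phi$. Thus
\begin{align*}
 E\geq g\cot^2\phi+\frac g2\tan^2\phi-2\geq\sqrt2\,g-2>0.
\end{align*}
\end{proof}

We set $\alpha_0=1/(\Lambda-1)<1$.

\section{Proof of the gradient estimate}\label{sec_proof}

Theorem \ref{gradient_theorem} will follow from Theorems \ref{g2} and \ref{g3}.

\subsection{The case $g=2$}

The following result uses no concavity of the speed.

\begin{theorem}\label{g2}
Assume {\rm(H)} or {\rm(C)}, with $g=2$ and $\alpha\geq1$. Then $M_t$ remains leafwise convex, and $\mathcal P(t)=\max|\log Q(\cdot,t)|$ satisfies
\begin{align*}
 \mathcal P'\leq-c\,\rho_+^{-1-\alpha}\,\mathcal P,
\end{align*}
where $c>0$ depends only on $\Fc$, $f$, $\alpha$ and an upper bound for $\mathcal P(0)$.
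\end{theorem}

\begin{proof}
Consider a time at which $l_0,l_1>0$, and a point $s\in[0,1]$ at which $Q$ attains a maximum greater than one. There $z>0$. If $0<s<1$, then $L=0$ and $L_s\leq0$. If $s=0$, then $L\leq0$, and if $s=1$, then $L\geq0$. In all three cases
\begin{align*}
 s(1-s)L=0,\qquad(1-s)L\leq0,\qquad sL\geq0,\qquad\partial_s\big(s(1-s)L\big)\leq0.
\end{align*}
By Lemma \ref{identities}, at this point
\begin{align*}
 \kappa_*=h\kappa_0\kappa_1>0,\qquad\eta=\frac{zl_0l_1}{W^2}>0,
\end{align*}
and
\begin{align*}
 \partial_s\log\kappa_0\geq\eta,\qquad\partial_s\log\kappa_1\geq\eta,\qquad\partial_s\log\kappa_*\geq3\eta.
\end{align*}
In particular all principal curvatures are positive there, even if $M_t$ is not convex.

Regard $f$ as a function of $(\kappa_*,\kappa_0,\kappa_1)$. Its logarithmic derivatives $\omega_*,\omega_0,\omega_1$ with respect to these variables are positive and sum to one. Hence
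\begin{align*}
 \partial_s\log(F/h)\geq\alpha\eta(1+2\omega_*)-\eta\geq2\omega_*\eta.
\end{align*}
By \eqref{l}, $\partial_t\log Q=2z_t/(l_0l_1)$, and by \eqref{radial}, $z_t=-\partial_s(F/h)$. We conclude that
\begin{align}\label{Qt}
 \partial_t\log Q\leq-\frac{4\omega_*z}{W^2}\,\frac Fh<0.
\end{align}
A minimum of $Q$ below one is treated by exchanging the focal leaves. So $\mathcal P$ does not increase as long as $l_0,l_1>0$.

Let $Q_0\geq e^{\mathcal P(0)}$. Since a convex combination of $l_0$ and $l_1$ equals one, we obtain
\begin{align}\label{lbounds}
 Q_0^{-1}\leq l_0,l_1\leq Q_0.
\end{align}
By continuity, leafwise convexity and \eqref{lbounds} persist on $[0,T)$. They bound $z$, and hence $W$. At the extremal point, $\rho\cdot(\kappa_*,\kappa_0,\kappa_1)$ therefore lies in a fixed compact subset of $(0,\infty)^3$. Thus $\omega_*\geq c$ and $F/h\geq c\rho_+^{-1-\alpha}$ there. Moreover $2z=l_0(Q-1)\geq Q_0^{-1}\log Q$. The claim now follows from \eqref{Qt}.
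\end{proof}

By \eqref{l} and \eqref{lbounds}, $|p|\leq|z|\leq C\mathcal P$. This proves Theorem \ref{gradient_theorem} for $g=2$.

\subsection{The case $g\geq3$}

Here we are in setting (H). Let
\begin{align*}
 \psi=\theta-\arctan p,\qquad\psi_j=\psi+\frac{j\pi}g.
\end{align*}
The function $\psi$ is the angle of the normal in the plane of the profile curve. It equals $0$ and $\pi/g$ at the two endpoints, and \eqref{curvatures} becomes
\begin{align}\label{curv_psi}
 \kappa_*=\frac{\psi_\theta}{\rho W},\qquad\kappa_j=\frac{\sin\psi_j}{\rho\sin\theta_j}.
\end{align}
For $0<\theta<\pi/g$, the $\kappa_j$ are all positive exactly when $0<\psi<\pi/g$. We first show that the closed version of this condition is preserved. This is an infinitesimal form of the Aleksandrov reflection principle (compare \cite{chowgulliver}). We give a direct proof, which does not need a group action.

\begin{lemma}\label{chamber}
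For every $\alpha>0$ we have $0\leq\psi\leq\pi/g$ on $[0,T)$. In particular $p\leq\tan\theta$ and $W\leq2$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove $\psi\geq0$. Fix $t_1<T$, and consider a negative spatial minimum of $\psi$ at a time $t\leq t_1$. It lies in the open interval and satisfies $p>\tan\theta$. Since $p\to0$ as $\theta\to\pi/g$, uniformly on $[0,t_1]$, it also satisfies $\theta\leq\pi/g-\varepsilon$, with $\varepsilon>0$ depending on $t_1$.

At this point $\psi_\theta=0$ and $\psi_{\theta\theta}\geq0$. Hence $h_\theta=hp\psi_\theta=0$ and $\partial_\theta\kappa_*\geq0$. By \eqref{curv_psi},
\begin{align*}
 \partial_\theta\kappa_j=-\kappa_j(p+c_j)=-\frac{\sin2\psi_j}{2h\sin^2\theta_j}.
\end{align*}
For $j=0$ this is positive, as $-\pi/2<\psi<0$. For $j\geq1$ the numbers $\sin\theta_j$ are bounded below in terms of $\varepsilon$. So replacing $\psi_j$ by $\gamma_j=j\pi/g$ causes an error of at most $C|\psi|$. Pairing $j$ with $g-j$, and noting that $j=g/2$ contributes nothing, we get
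\begin{align*}
 2hH_\theta\geq-C|\psi|+\sum_{1\leq j<g/2}m_j\sin2\gamma_j\Big(\frac1{\sin^2(\gamma_j-\theta)}-\frac1{\sin^2(\gamma_j+\theta)}\Big).
\end{align*}
Each summand is nonnegative because $0<\theta<\gamma_j<\pi/2$. The derivative $dF/dH$ is positive and bounded on $[0,t_1]$, so
\begin{align*}
 \psi_t=-\frac{p_t}{W^2}=\frac{\partial_\theta(F/h)}{W^2}=\frac{dF}{dH}\,\frac{H_\theta}{hW^2}\geq-C|\psi|.
\end{align*}
As $\psi\geq0$ initially, Gronwall's inequality gives $\psi\geq0$ on $[0,t_1]$. Finally $|\arctan p|=|\theta-\psi|\leq\pi/3$, so $W\leq2$.
\end{proof}

\begin{theorem}\label{g3}
Assume {\rm(H)}, with $g\geq3$ and $\alpha>\alpha_0$. Then $\mathcal P(t)=\max|p(\cdot,t)|$ satisfies $\mathcal P\leq\sqrt3$ and
\begin{align*}
 \mathcal P'\leq-c\,\rho_+^{-1-\alpha}\,\mathcal P,
\end{align*}
where $c>0$ depends only on $\Fc$ and $\alpha$.
\end{theorem}

\begin{proof}
The first bound is contained in Lemma \ref{chamber}. After exchanging the focal leaves if necessary, we may consider a positive maximum of $p$. It is interior, so $p_\theta=0$, $W_\theta=0$ and $p_{\theta\theta}\leq0$ there. By Lemma \ref{chamber} all $l_j$ are nonnegative. Hence \eqref{N} gives
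\begin{align*}
 N=n-\mu p=1+\sum_jm_jl_j\geq1,\qquad N_\theta=Sp-\frac{p_{\theta\theta}}{W^2}\geq Sp.
\end{align*}
Since $p\leq\tan\theta$, Lemma \ref{gap} yields $N_\theta\geq\Lambda Np$. Differentiating \eqref{Heq} in $\theta$, we obtain
\begin{align*}
 p_t&=-\rho^{-1-\alpha}W^{1-\alpha}\Big(\frac Nn\Big)^\alpha\Big(\alpha\frac{N_\theta}N-(1+\alpha)p\Big)\\
 &\leq-\rho^{-1-\alpha}W^{1-\alpha}n^{-\alpha}\big(\alpha(\Lambda-1)-1\big)\,p.
\end{align*}
The factor $\alpha(\Lambda-1)-1$ is positive for $\alpha>\alpha_0$, and $1\leq W\leq2$.
\end{proof}

This completes the proofs of Theorem \ref{gradient_theorem} and Theorem \ref{thmA}.

\section{Fully nonlinear speeds and further results}\label{sec_aux}

For Theorem \ref{thmB} the orbital curvatures are already controlled by \eqref{lbounds}. It remains to control $\kappa_*$, and this is where inverse concavity enters.

\begin{lemma}\label{meridian}
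Assume {\rm(C)}, with $\alpha\geq1$ and $f$ inverse concave. Then $\kappa_*\geq c\,F^{1/\alpha}$ on $[0,T)$ for some $c>0$.
\end{lemma}

\begin{proof}
Parametrize by the angle $\psi\in[0,\pi/2]$ of the normal. In this proof a prime denotes $\partial_\psi$, time derivatives are taken at fixed $\psi$, and $c_0=\cot\psi$, $c_1=-\tan\psi$. The support function $u$ satisfies $u_t=-F$, and the principal radii are
\begin{align*}
 a=1/\kappa_*=u''+u,\qquad b_j=1/\kappa_j=u+c_ju'\quad(j=0,1).
\end{align*}
It follows that $a_t=-F''-F$, that $\partial_tb_j=-F-c_jF'$, and that
\begin{align*}
 b_j'=(a-b_j)c_j,\qquad b_j''=a'c_j-(a-b_j)(1+2c_j^2).
\end{align*}
Write $F=\Phi^{-\alpha}$, where $\Phi(a,b_0,b_1)$ is $f_*$ with its arguments repeated according to multiplicity. Then $\Phi$ is concave and homogeneous of degree one. Let $\Phi_a,\Phi_0,\Phi_1>0$ be its partial derivatives. We have to bound $a/\Phi$ from above.

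If $a\leq\max(b_0,b_1)$, then $\Phi\geq\min(a,b_0,b_1)\geq a/Q_0$ by Theorem \ref{g2}. So consider a spatial maximum of $a/\Phi$ at which $a>b_0,b_1$. It is interior, since $a=b_0$ at $\psi=0$ and $a=b_1$ at $\psi=\pi/2$. There
\begin{align*}
 \lambda:=\frac{a'}a=\frac{\Phi'}\Phi,\qquad\frac{a''}a\leq\frac{\Phi''}\Phi.
\end{align*}
Put $\omega=a\Phi_a/\Phi$, so that $1-\omega=\sum_jb_j\Phi_j/\Phi>0$. Concavity gives $\Phi''\leq\Phi_aa''+\sum_j\Phi_jb_j''$, and hence
\begin{align*}
 (1-\omega)\frac{\Phi''}\Phi\leq\sum_j\frac{\Phi_j}\Phi\big(a\lambda c_j-(a-b_j)\big).
\end{align*}
Using $F'/F=-\alpha\lambda$ and $F''/F=-\alpha\Phi''/\Phi+\alpha(\alpha+1)\lambda^2$, we find
\begin{align*}
 \frac aF\,\partial_t\log\frac a\Phi
 &=(1-\omega)\Big(\alpha\frac{\Phi''}\Phi-\alpha(\alpha+1)\lambda^2-1\Big)+\sum_j\frac{a\Phi_j}\Phi(1-\alpha\lambda c_j)\\
 &\leq-(\alpha-1)\sum_j\frac{\Phi_j}\Phi(a-b_j)\leq0.
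\end{align*}
Therefore $a/\Phi\leq\max\{Q_0,\max_{M_0}a/\Phi\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Inverse concavity implies $\sum_i\kappa_i^2\,\partial f/\partial\kappa_i\geq f^2$ by \cite[Lemma 5]{amz}, which is \eqref{V}. So Theorem \ref{gradient_theorem} and Lemma \ref{speed} apply. By \eqref{lbounds}, the radii $b_0$ and $b_1$ are comparable to $\rho_+$.

Suppose that $F\rho_+^\alpha$ lies between positive constants on some time interval. Then $a\leq C\rho_+$ by Lemma \ref{meridian}. Also $f_*\geq c\rho_+$, and since $f_*$ is continuous and vanishes on $\partial\Gamma_+$, we get $a\geq c\rho_+$. Thus $\rho_+\kappa$ stays in a compact subset of $\Gamma_+$. The equation $u_t=-f_*^{-\alpha}$ for the support function is concave in the second derivatives. Krylov's estimate and Schauder theory therefore give scale-invariant bounds on all derivatives \cite{amz,lieberman}.

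If $\rho_+$ stayed away from zero, this would apply on $[0,T)$ by Lemma \ref{speed}, and the solution would extend beyond $T$. Hence $\rho_+\to0$. Now the second part of Lemma \ref{speed} shows that $F\rho_+^\alpha$ lies between positive constants on $[0,T)$, so the rescaled hypersurfaces are bounded in every $C^k$. The convergence follows from \eqref{decay} as in the proof of Theorem \ref{thmA}.
\end{proof}

The monotone quantities also give rigidity statements. The first removes, for $g=2$, the inverse concavity assumed in \cite{gaoliwang}.

\begin{cor}
Let $f$ be any curvature function and $\alpha\geq1$. A closed strictly convex hypersurface that is invariant under $\Or(m_0+1)\times\Or(m_1+1)$, with $m_0,m_1\geq1$, and satisfies $f^\alpha=\langle X,\nu\rangle$ is the unit sphere.
\end{cor}

\begin{proof}
The hypersurface generates a solution that moves by homotheties, so $\mathcal P$ is constant. By Theorem \ref{g2}, $\mathcal P=0$. Then $z=0$, so the hypersurface is a centred sphere, and the equation determines its radius.
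\end{proof}

The second contrasts with the case $g=1$, where nonspherical convex ancient solutions exist \cite{risasinestrari}.

\begin{cor}
Let $g\geq3$ and $\alpha>\alpha_0$. Every ancient solution of the flow by $(H/n)^\alpha$ that is $\Fc$-invariant and leafwise convex with $H>0$ is a shrinking sphere.
\end{cor}

\begin{proof}
By Theorem \ref{thmA} the solution shrinks to the origin at some time $T$. By Theorem \ref{g3}, $\mathcal P\leq\sqrt3$ at all times, and so $\rho_+\leq CR$ with a fixed constant. Integrating from $t_0$ to $t$ gives $\mathcal P(t)\leq\sqrt3\,(R(t)/R(t_0))^\gamma$, with $\gamma>0$ independent of $t_0$. Let $t_0\to-\infty$.
\end{proof}

Finally, the symmetry need only hold approximately.

\begin{cor}
Let $\alpha>1$, and let $M_0$ and the speed be as in Theorem \ref{thmA} or \ref{thmB}. Then every hypersurface in a $C^\infty$ neighbourhood of $M_0$ contracts to a round point.
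\end{cor}

\begin{proof}
Andrews and McCoy \cite{andrewsmccoy} proved that for $\alpha>1$ there is $\delta>0$, depending on $n$ and the speed, such that every closed strictly convex hypersurface with $\sum_i(\kappa_i-H/n)^2<\delta H^2$ contracts to a round point. The solution starting at $M_0$ satisfies these open conditions at some time $t_1<T$. By continuous dependence on $[0,t_1]$, so do all nearby solutions.
\end{proof}

Lemma \ref{gap} uses that the linearized operator of the mean curvature weights all directions equally. We do not know a substitute for it when $f=E_k^{1/k}$.

\begin{problem}
Let $g\geq3$ and $2\leq k\leq n-1$. Does every strictly convex $\Fc$-invariant hypersurface contract to a round point under the flow by $E_k^{\alpha/k}$, for every $\alpha>1$?
\end{problem}

\end{document}
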